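\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\Ham{\mathcal H}
\def\dd{\,\mathrm d}
\def\e{{\rm e}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\si{{\sigma}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Large time bounds for NLS with potential]{A short proof of the large
time bounds for the nonlinear Schr\"odinger equation with time dependent
potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

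\begin{abstract}
Carles and Drumond Silva proved that solutions of the defocusing nonlinear
Schr\"odinger equation with potential $\frac12\Omega(t)|x|^2$, where
$\Omega(t)=O(t^{-\gamma})$ and $\gamma>2$, have bounded Sobolev norms and
polynomially growing momenta. We give a short proof, in which the theorem
reduces to the continuity of a transformed solution on a compact time
interval. No decay estimate or global space-time bound is needed. The
exponential and double exponential bounds for general potentials are proved
along the way. We also show that nonzero solutions are asymptotically free if
and only if $\int^\infty t^2\Omega(t)\dd t$ converges. This recovers the
original scattering statement for $\gamma>3$, and corrects it for
$2<\gamma\le3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

This note is about the behavior as $t\to+\infty$ of the solution of
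\begin{equation}\label{eq:nls}
 i\d_tu+\frac12\Delta u=V(t,x)u+f(u);\quad u_{\mid t=0}=u_0,
\end{equation}
where $x\in\R^d$ and $f(z)=|z|^{2\si}z$. We always suppose that $d\ge1$ and
$\si>0$, with $\si<2/(d-2)$ when $d\ge3$, and that the potential is of the
following type.

\begin{assumption}\label{hyp:V}
The function $V$ is real-valued, measurable, and smooth in $x$ for almost
every $t$. It is bounded on $\R\times\{|x|\le1\}$, and
$\d_x^\alpha V\in L^\infty(\R\times\R^d)$ whenever $|\alpha|\ge2$.
\end{assumption}

By Taylor's formula, $|V|\lesssim\jb x^2$ and $|\nabla V|\lesssim\jb x$,
uniformly in time. Derivatives and momenta are measured together, in the spaces
$\Sigma^{k,r}$ defined by the norms
\[
 \|\varphi\|_{\Sigma^{k,r}}=\sum_{|\alpha|+|\beta|\le k}
 \|x^\alpha\d_x^\beta\varphi\|_{L^r(\R^d)}.
\]
We write $\Sigma^k=\Sigma^{k,2}$ and $\Sigma=\Sigma^1$. A solution on an
interval $I$ is a function in $C(I;\Sigma)$ which satisfies the equation in the
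sense of distributions.

Our aim is to simplify the proof of the large time theorem of Carles and
Drumond Silva \cite[Theorem~1.8]{CDS}. The other two results of their paper
are proved as well, and none of its statements is assumed. All references to
\cite{CDS} are to the arXiv version.

\subsection{Known results}\label{sec:known}

Carles \cite{Ca11} solved \eqref{eq:nls} locally in $\Sigma$, using the linear
theory of Fujiwara \cite{Fu79,Fu80}. He obtained global solutions when
$\si<2/d$, or under a hypothesis on $\d_tV$. These restrictions were removed in
\cite{CDS}, where an exponential bound in $\Sigma$ and a double exponential
bound in $\Sigma^k$ were also established.

For quadratic potentials whose coefficients decay in time together with their
derivatives, Hari \cite{Ha13} bounded the $H^1$ norm uniformly and the higher
norms exponentially. In the isotropic case $V=\frac12\Omega(t)|x|^2$, the
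Sobolev norms of all orders were bounded uniformly in \cite{CDS}, with no
condition on $\dot\Omega$. That proof has four steps.
\begin{enumerate}
\item Two solutions of $\ddot\mu+\Omega\mu=0$ with prescribed behavior at
infinity are constructed by fixed point arguments. The bounded one defines a
lens transform, which removes the potential and keeps the time interval
infinite.
\item A pseudo-conformal law with an error term gives the decay of Lebesgue
norms of the transformed solution.
\item Global space-time bounds for its derivatives and momenta of every order
are obtained by adapting \cite[Proposition~A.4]{Ca11}.
\item Scattering is proved for the transformed equation and transferred back.
\end{enumerate}
Later works on time-decaying harmonic potentials treat long range and
dissipative nonlinearities; see for instance \cite{KM,KS}. The lens transform
attached to a general nonvanishing solution of $\ddot\mu+\Omega\mu=0$ can be
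found in \cite[Section~4]{CDS} and \cite[Section~2]{KS}; see also
\cite[Section~4]{Ca11}.

\subsection{Results and method}

The first two statements are Theorem~1.3 and Corollary~1.4 of \cite{CDS}.

\begin{theorem}\label{theo:exp}
Under Assumption~\ref{hyp:V}, for every $u_0\in\Sigma$, the problem
\eqref{eq:nls} has a unique solution $u\in C(\R;\Sigma)$. For some $C>0$, it
satisfies
\[
 \|u(t)\|_\Sigma\le C\e^{Ct},\quad\forall t\ge0.
\]
\end{theorem}

\begin{corollary}[Higher norms]\label{cor:double}
If moreover $f$ is of class $C^k$ on $\mathbf C\simeq\R^2$ and
$u_0\in\Sigma^k$, for some $k\ge1$, then $u\in C([0,\infty);\Sigma^k)$, and for
some $C>0$,
\[
 \|u(t)\|_{\Sigma^k}\le C\e^{\e^{Ct}},\quad\forall t\ge0.
\]
\end{corollary}

The main result is the following.

\begin{theorem}\label{theo:decay}
Let $\si\ge2/d$ and $k\ge1$, with $f$ of class $C^k$. Let $u_0\in\Sigma^k$, and
\begin{equation}\label{eq:Omega}
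 V(t,x)=\frac12\Omega(t)|x|^2,\qquad\Omega\in L^\infty(\R;\R),\qquad
 \int_0^\infty t|\Omega(t)|\dd t<\infty.
\end{equation}
\begin{enumerate}
\item[(i)] For some $C>0$,
\[
 \|u(t)\|_{H^k}\le C,\qquad\|\jb x^ku(t)\|_{L^2}\le C\jb t^k,
 \quad\forall t\ge0.
\]
\item[(ii)] There are $w_+\in\Sigma^k$ and a function $\tau$, depending only
on $\Omega$, such that as $t\to+\infty$,
\[
 \tau(t)/t\to1,\qquad
 \bigl\|u(t)-\e^{i\frac{\tau(t)}2\Delta}w_+\bigr\|_{L^2}\to0.
\]
\item[(iii)] If $\int_0^ts^2\Omega(s)\dd s$ has a finite limit as
$t\to+\infty$, then for some $u_+\in\Sigma^k$,
\begin{equation}\label{eq:free}
 \bigl\|u(t)-\e^{i\frac t2\Delta}u_+\bigr\|_{L^2}\to0.
\end{equation}
If it has no finite limit and $u_0\ne0$, then \eqref{eq:free} fails for every
$u_+\in L^2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem~1.8 of \cite{CDS} concerns the particular case where $d\le3$, $\si$ is
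an integer, and $|\Omega(t)|\lesssim\jb t^{-\gamma}$ with $\gamma>2$. It
asserts (i), and \eqref{eq:free} with $k=1$. The second assertion is false in
that generality: by (iii), it fails for every nonzero solution when
$\Omega(t)=\jb t^{-\gamma}$ and $2<\gamma\le3$.
Theorem~\ref{theo:decay} thus gives the norm bounds of \cite{CDS} in their full
range, and the scattering statement in every case where it is true, which
includes all $\gamma>3$. In the remaining cases, (ii) replaces it.
\end{remark}

The simplification comes from building the lens transform on a \emph{linearly
growing} solution of $\ddot\mu+\Omega\mu=0$. The new time interval is then
bounded, which \cite{CDS} deliberately avoids, and the coefficient of the
nonlinearity is nonincreasing. Such a coefficient does not affect the proof of
global existence, so the transformed solution is continuous in $\Sigma^k$ up to
the final time. Its boundedness gives (i), and its final value gives the
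asymptotic state. Steps (2)--(4) above disappear, and step (1) becomes a few
lines. In addition, a tame estimate replaces the induction on $k$ by which
Corollary~\ref{cor:double} is proved in \cite{CDS}.

The tools are classical. For $V=0$, the reduction of scattering to a problem on
a bounded time interval, with a monotone energy, is due to Tsutsumi and Yajima
\cite{TY84} and to Cazenave and Weissler \cite{CW92}; see also \cite{Tao}. The
fixed point scheme is Kato's \cite{Ka87}, and the tame estimate is a weighted
form of Moser's inequality. For Theorem~\ref{theo:exp} we keep the
pseudo-energy of \cite{CDS}, whose Gronwall argument is already very short. We
compute its derivative without using $\d_tV$, a step which \cite{CDS} leaves to
standard arguments. To do so we follow Ozawa's idea \cite{Oz06} of working with
the Strichartz solution itself, and use a familiar convexity argument
\cite{Br73}.

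\subsection{Outline of the paper}

Sections~\ref{sec:exp} and~\ref{sec:double} contain the Cauchy theory, and
prove Theorem~\ref{theo:exp} and Corollary~\ref{cor:double}. Apart from
textbook facts, they rely only on the linear results stated in
Section~\ref{sec:linear}. Theorem~\ref{theo:decay} is proved in
Section~\ref{sec:decay}, which uses global existence, uniqueness and
conservation of mass, but neither of the growth rates.

\section{Proof of Theorem~\ref{theo:exp}}\label{sec:exp}

In this section and the next, we treat the slightly more general equation
\begin{equation}\label{eq:h}
 i\d_tu=\Ham(t)u+h(t)f(u),\qquad\Ham(t)=-\frac12\Delta+V(t,\cdot),
\end{equation}
where $h:\R\to[0,\infty)$ is bounded, absolutely continuous and nonincreasing.
We prove both results for \eqref{eq:h} on $t\ge0$. Negative times in
Theorem~\ref{theo:exp}, where $h=1$, follow by considering $\bar u(-t,x)$.

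Set $q=2\si+2$ and $p=(4\si+4)/(d\si)$. The restriction on $\si$ gives
\[
 \frac2p=d\Bigl(\frac12-\frac1q\Bigr)=d\Bigl(\frac1{q'}-\frac12\Bigr)<1,
\]
so that $p>2$, $H^1\subset L^q$ and $W^{1,q'}\subset L^2$.

\subsection{Linear estimates}\label{sec:linear}

By \cite{Fu79,Fu80}, $\Ham(t)$ generates a propagator $U(t,s)$, unitary on
$L^2$ and strongly continuous on the Schwartz space $\mathcal S$, with
\[
 \|U(t,s)\|_{L^1\to L^\infty}\le C|t-s|^{-d/2},\qquad0<|t-s|\le\delta_0.
\]
The constants $C$ and $\delta_0$ depend only on $d$ and on the bounds for
$\d_x^\alpha V$, $|\alpha|\ge2$. Let $I$ be a compact interval with
$|I|\le\delta_0$, let $s\in I$, and consider the solution
\[
 w(t)=U(t,s)\varphi-i\int_s^tU(t,t')F(t')\dd t'
\]
of $i\d_tw=\Ham w+F$. We call $F$ the source of $w$. The Strichartz estimates
(\cite{KT}; see also \cite[Section~2]{Ca11}) give
\begin{equation}\label{eq:str}
 \|w\|_{C(I;L^2)\cap L^p(I;L^q)}\lesssim\|\varphi\|_{L^2}
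 +\|F\|_{L^1(I;L^2)+L^{p'}(I;L^{q'})}.
\end{equation}

We record two consequences. By density, it is enough to check them for
$\varphi\in\mathcal S$ and $F\in C(I;\mathcal S)$. First, differentiating
$\|w\|_{L^2}^2$ gives
\begin{equation}\label{eq:mass}
 \|w(t)\|_{L^2}^2=\|\varphi\|_{L^2}^2+2\IM\int_s^t\!\!\int F\bar w\dd x\dd t'.
\end{equation}
Second, let $A=x^\alpha\d^\beta$ with $|\alpha|+|\beta|\le k$. Then $Aw$ has
source $AF+[A,\Ham]w$. Every spatial derivative of $V$ of positive order is
$O(\jb x)$, so Leibniz's rule gives
$\|[A,\Ham]w\|_{L^2}\lesssim\|w\|_{\Sigma^k}$. We apply \eqref{eq:str} and sum
over $A$. The commutators contribute at most $C|I|\|w\|_{L^\infty(I;\Sigma^k)}$,
which is absorbed when $|I|$ is less than some $\delta_k>0$. Hence
$w\in C(I;\Sigma^k)$, and
\begin{equation}\label{eq:strk}
 \|w\|_{X^k}\le C_k\bigl(\|\varphi\|_{\Sigma^k}
 +\|F\|_{L^{p'}(I;\Sigma^{k,q'})}\bigr),
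\end{equation}
where $X^k=L^\infty(I;\Sigma^k)\cap L^p(I;\Sigma^{k,q})$.

\subsection{Local existence}

\begin{lemma}\label{lem:local}
Let $\theta=2\si/(1-2/p)$. There is $c>0$ with the following property. If
$\varphi\in\Sigma$, $s\in I$ and $|I|\le c(1+\|\varphi\|_\Sigma)^{-\theta}$,
then \eqref{eq:h} has a unique solution on $I$ with $u(s)=\varphi$, and this
solution belongs to $X^1$.
\end{lemma}

\begin{proof}
The equation is equivalent to $u=\Phi(u)$, where $\Phi(u)$ is the linear
solution with datum $\varphi$ and source $hf(u)$. Since $1/q'=(2\si+1)/q$,
H\"older's inequality gives
\begin{align}
 \|f(a)\|_{\Sigma^{1,q'}}&\lesssim\|a\|_{L^q}^{2\si}\|a\|_{\Sigma^{1,q}},
 \label{eq:tame1}\\
 \|f(a)-f(b)\|_{L^{q'}}&\lesssim
 \bigl(\|a\|_{L^q}+\|b\|_{L^q}\bigr)^{2\si}\|a-b\|_{L^q}.\label{eq:diff}
\end{align}
The ball $\|u\|_{X^1}\le2C_1\|\varphi\|_\Sigma$ is complete for the distance of
$L^p(I;L^q)$. For $u,\tilde u$ in this ball, \eqref{eq:str} and
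\eqref{eq:strk} yield
\begin{align*}
 \|\Phi(u)\|_{X^1}&\le C_1\|\varphi\|_\Sigma
 +C|I|^{1-2/p}\|\varphi\|_\Sigma^{2\si}\|u\|_{X^1},\\
 \|\Phi(u)-\Phi(\tilde u)\|_{L^pL^q}&\le
 C|I|^{1-2/p}\|\varphi\|_\Sigma^{2\si}\|u-\tilde u\|_{L^pL^q}.
\end{align*}
For small $c$, $\Phi$ is a contraction of the ball. Any two solutions belong to
$L^\infty(I;L^q)$, so \eqref{eq:str} and \eqref{eq:diff}, applied on short
intervals, give uniqueness.
\end{proof}

\subsection{The a priori estimate}

Let $u$ be the maximal solution, and put
\[
 P(t)=\frac1{\si+1}\|u(t)\|_{L^q}^q,\qquad
 \E(t)=\frac12\|\nabla u(t)\|_{L^2}^2+\frac12\|\jb xu(t)\|_{L^2}^2+h(t)P(t).
\]
These functions are continuous. We compute their distributional derivatives on
an interval $I$ given by Lemma~\ref{lem:local}. The sources of $u$, $xu$ and
$\nabla u$ are respectively
\[
 hf(u),\qquad hxf(u)+\nabla u,\qquad h\nabla f(u)+u\nabla V.
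\]
By \eqref{eq:mass}, the mass $\|u(t)\|_{L^2}^2$ is constant, and
\begin{equation}\label{eq:quad}
 \frac{\mathrm d}{\mathrm dt}(\E-hP)
 =\IM\int\bar u\,(x-\nabla V)\cdot\nabla u
 +h\IM\int\nabla f(u)\cdot\nabla\bar u.
\end{equation}

To differentiate $P$, let $Y=\Sigma^{1,q'}\subset L^2$, and write
$(a,b)=\RE\int a\bar b$ for the duality between $Y$ and $Y^*$. Since
$u\in L^p(I;\Sigma^{1,q})$, \eqref{eq:tame1} gives $f(u)\in L^p(I;Y)$. Each of
$\Delta u$, $Vu$ and $f(u)$ lies in $L^p(I;Y^*)$, hence so does $\d_tu$. Put
$D_\varepsilon u(t)=(u(t+\varepsilon)-u(t))/\varepsilon$ for $\varepsilon>0$.
By convexity of $z\mapsto|z|^q$,
\[
 2\bigl(f(u(t)),D_\varepsilon u(t)\bigr)\le
 \frac{P(t+\varepsilon)-P(t)}\varepsilon\le
 2\bigl(f(u(t+\varepsilon)),D_\varepsilon u(t)\bigr).
\]
As $p>2$, both bounds tend to $2(f(u),\d_tu)$ in $L^1_{\rm loc}$ when
$\varepsilon\to0$. Since $V$ and $h$ are real, the equation gives
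\[
 \dot P=(f(u),i\Delta u)=-\IM\int\nabla f(u)\cdot\nabla\bar u.
\]
Together with \eqref{eq:quad} and $\dot h\le0$, this yields
\[
 \dot\E=\dot hP+\IM\int\bar u\,(x-\nabla V)\cdot\nabla u
 \le C\|\jb xu\|_{L^2}\|\nabla u\|_{L^2}\le C\E.
\]
Therefore $\|u(t)\|_\Sigma^2\lesssim\E(t)\le\E(0)\e^{Ct}$ for $t\ge0$, as long
as $u$ exists. By Lemma~\ref{lem:local}, it exists for all $t\ge0$. \qed

\section{A tame estimate: proof of Corollary~\ref{cor:double}}
\label{sec:double}

The point is that \eqref{eq:tame1} holds at every order, with a right hand side
which is linear in the highest norm.

\begin{lemma}\label{lem:tame}
If $f$ is of class $C^k$, $k\ge1$, then for all $a\in\Sigma^{k,q}$,
\[
 \|f(a)\|_{\Sigma^{k,q'}}\lesssim\|a\|_{L^q}^{2\si}\|a\|_{\Sigma^{k,q}}.
\]
\end{lemma}

\begin{proof}
By density, \eqref{eq:diff} and weak lower semicontinuity, we may take
$0\ne a\in C_c^\infty$. For $A=x_l$ or $A=\d_l$, we have
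\[
 \|A\psi\|_{L^q}^2\le4\|\psi\|_{L^q}\|A^2\psi\|_{L^q}.
\]
For $x_l$, this follows from the Cauchy--Schwarz inequality. For $\d_l$, it is
Landau's inequality, obtained by optimizing in $\varepsilon$ the Taylor bound
$\|\d_l\psi\|_{L^q}\le\frac2\varepsilon\|\psi\|_{L^q}
+\frac\varepsilon2\|\d_l^2\psi\|_{L^q}$. Set $N_j=\|a\|_{\Sigma^{j,q}}$. Taking
for $A$ the leftmost factor of each $x^\alpha\d^\beta$, we get
$N_j^2\le KN_{j-1}N_{j+1}$ for $0<j<k$, with $K=K(d,k)$. Thus
$j\mapsto\log(K^{j^2/2}N_j)$ is convex, and
\begin{equation}\label{eq:interp}
 N_j\lesssim N_0\,(N_k/N_0)^{j/k},\qquad0\le j\le k.
\end{equation}

For $m\le k$, the differential $D^mf$ is continuous and homogeneous of degree
$2\si+1-m$. It is therefore $O(|z|^{2\si+1-m})$, and it vanishes if
$m>2\si+1$. By the chain rule, for $|\alpha|+|\beta|\le k$, the function
$|x^\alpha\d^\beta f(a)|$ is bounded by a finite sum of terms
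\[
 C|a|^{2\si+1-m}\prod_{l=1}^m|x^{\alpha_l}\d^{\beta_l}a|,
 \qquad1\le m\le2\si+1,
\]
where the orders $j_l=|\alpha_l|+|\beta_l|$ have sum at most $k$. By
H\"older's inequality and \eqref{eq:interp}, the $L^{q'}$ norm of such a term
is at most
\[
 CN_0^{2\si+1-m}\prod_{l=1}^mN_{j_l}\lesssim
 N_0^{2\si+1}(N_k/N_0)^{(j_1+\dots+j_m)/k}\le N_0^{2\si}N_k.\qedhere
\]
\end{proof}

Now let $\varphi\in\Sigma^k$ in the proof of Lemma~\ref{lem:local}. On the ball
used there, \eqref{eq:strk} and Lemma~\ref{lem:tame} give
\[
 \|\Phi(u)\|_{X^k}\le C_k\|\varphi\|_{\Sigma^k}+\frac12\|u\|_{X^k}
 \quad\text{if }|I|\le c_k(1+\|\varphi\|_\Sigma)^{-\theta},
\]
for some $c_k>0$ independent of $\varphi$ and $s$. The iterates $\Phi^n(0)$,
and hence their limit $u$, are bounded by $2C_k\|\varphi\|_{\Sigma^k}$ in
$X^k$. Moreover $u=\Phi(u)\in C(I;\Sigma^k)$.

The admissible length of $I$ involves only the $\Sigma$ norm. By
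Section~\ref{sec:exp}, $[0,t]$ can therefore be split into
$n\le1+Ct\e^{Ct}$ such intervals. It follows that $u\in C([0,t];\Sigma^k)$ and
$\|u(t)\|_{\Sigma^k}\le(2C_k)^n\|u_0\|_{\Sigma^k}$, which is the required
bound. \qed

\section{Decaying harmonic potential: proof of Theorem~\ref{theo:decay}}
\label{sec:decay}

\subsection{A linearly growing solution}

Fix $T\ge1$ with $\int_T^\infty t|\Omega(t)|\dd t\le1/4$, and let $\mu$ solve
\[
 \ddot\mu+\Omega\mu=0;\quad\mu(T)=T,\quad\dot\mu(T)=1.
\]
If $|\dot\mu-1|\le1/2$ on $[T,t]$, then $s/2\le\mu(s)\le3s/2$ on this interval,
and so $|\dot\mu(t)-1|\le\int_T^t|\Omega|\mu\le3/8$. By continuity,
\begin{equation}\label{eq:mu}
 \frac12\le\dot\mu(t)\le\frac32,\qquad\frac t2\le\mu(t)\le\frac{3t}2,
 \quad\forall t\ge T.
\end{equation}
In particular $\ddot\mu$ is integrable, so $\dot\mu$ has a limit $\ell>0$, and
$\mu(t)/t\to\ell$.

\subsection{Lens transform onto a bounded interval}

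By \eqref{eq:mu}, the function $\zeta(t)=\int_T^t\mu^{-2}$ maps $[T,\infty)$
onto an interval $[0,S)$ with $S<\infty$. Define $v=v(s,y)$ on $[0,S)\times\R^d$
by
\begin{equation}\label{eq:lens}
 u(t)=L(t)v(\zeta(t)),\qquad
 L(t)g(x)=\frac1{\mu^{d/2}}\,g\Bigl(\frac x\mu\Bigr)
 \e^{i\frac{\dot\mu}{2\mu}|x|^2}.
\end{equation}
The operator $L(t)$ is unitary on $L^2$, and satisfies
\begin{equation}\label{eq:intertwine}
 xLg=L(\mu yg),\qquad\nabla Lg=L\bigl(\mu^{-1}\nabla g+i\dot\mu yg\bigr).
\end{equation}
It is thus an isomorphism of $\Sigma^k$, and Corollary~\ref{cor:double} gives
$v\in C([0,S);\Sigma^k)$. Differentiating \eqref{eq:lens}, we find
\[
 i\d_tu+\frac12\Delta u=\frac1{\mu^2}L\Bigl(i\d_sv+\frac12\Delta v\Bigr)
 -\frac{\ddot\mu}{2\mu}|x|^2u,\qquad f(u)=\mu^{-d\si}Lf(v).
\]
Since $\ddot\mu=-\Omega\mu$, the potential cancels:
\[
 i\d_sv+\frac12\Delta v=h(s)f(v),\qquad h(\zeta(t))=\mu(t)^{2-d\si}.
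\]
As $\mu$ increases and $d\si\ge2$, the positive $C^1$ function $h$ is
nonincreasing on $[0,S)$. Extend it continuously to $\R$ by constants. We now
have an instance of \eqref{eq:h}, with $V=0$. By Sections~\ref{sec:exp}
and~\ref{sec:double}, its solution with datum $v(0)$ lies in
$C([0,\infty);\Sigma^k)$, and by uniqueness it coincides with $v$ on $[0,S)$.
Hence
\begin{equation}\label{eq:key}
 v\in C([0,S];\Sigma^k).
\end{equation}

\subsection{End of the proof}

\emph{Proof of} (i). By \eqref{eq:mu}, \eqref{eq:intertwine} and
\eqref{eq:key}, for $t\ge T$ and $|\alpha|+|\beta|\le k$,
\[
 \|x^\alpha\d^\beta u(t)\|_{L^2}\lesssim
 \mu(t)^{|\alpha|}\max_{0\le s\le S}\|v(s)\|_{\Sigma^k}\lesssim t^{|\alpha|}.
\]
On $[0,T]$, $u$ is bounded in $\Sigma^k$ by Corollary~\ref{cor:double}.

\smallskip
\emph{Proof of} (ii). Set $\tau=\mu/\dot\mu$, so that $\tau(t)/t\to1$. Formula
\eqref{eq:lens} can be written as
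\[
 u(t,x)=\frac{\e^{i|x|^2/(2\tau)}}{\tau^{d/2}}\,g_t\Bigl(\frac x\tau\Bigr),
 \qquad g_t(\xi)=\frac1{\dot\mu^{d/2}}\,
 v\Bigl(\zeta(t),\frac\xi{\dot\mu}\Bigr).
\]
By \eqref{eq:key} and the strong continuity of dilations, $g_t$ converges in
$L^2$ to $g_\infty=\ell^{-d/2}v(S,\cdot/\ell)\in\Sigma^k$. On the other hand,
with $\F w(\xi)=(2i\pi)^{-d/2}\int\e^{-ix\cdot\xi}w(x)\dd x$, the free group is
given by
\[
 \e^{i\frac\tau2\Delta}w(x)=\frac{\e^{i|x|^2/(2\tau)}}{\tau^{d/2}}\,
 \F\bigl(\e^{i|\cdot|^2/(2\tau)}w\bigr)\Bigl(\frac x\tau\Bigr).
\]
Comparing the two formulas, we obtain
\[
 \e^{-i\frac{\tau(t)}2\Delta}u(t)=\e^{-i|x|^2/(2\tau(t))}\F^{-1}g_t
 \longrightarrow w_+:=\F^{-1}g_\infty\quad\text{in }L^2.
\]
Since $\F$ is an isomorphism of $\Sigma^k$, we have $w_+\in\Sigma^k$.

\smallskip
\emph{Proof of} (iii). We have $\dot\tau=1+\Omega\tau^2$ and $\tau(T)=T$, so
\begin{equation}\label{eq:delay}
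 \lambda(t):=\tau(t)-t=\int_T^t\Omega(s)\tau(s)^2\dd s.
\end{equation}
By (ii), \eqref{eq:free} holds if and only if
$\e^{i\lambda(t)\Delta/2}w_+\to u_+$ in $L^2$. If $\lambda$ has a finite limit
$\lambda_\infty$, this is true with
$u_+=\e^{i\lambda_\infty\Delta/2}w_+\in\Sigma^k$. This already settles the case
$|\Omega(t)|\lesssim\jb t^{-\gamma}$, $\gamma>3$, where the integral
\eqref{eq:delay} converges absolutely. The rest of the proof establishes the
exact criterion.

Suppose that $u_0\ne0$ and that \eqref{eq:free} holds. By conservation of mass,
$w_+$ and $u_+$ are nonzero. The free group tends weakly to zero at $\pm\infty$,
so $\lambda$ is bounded. If $\lambda$ had two distinct cluster values
$\lambda_1,\lambda_2$ at infinity, then
$(\e^{i(\lambda_1-\lambda_2)|\xi|^2/2}-1)\F w_+$ would vanish almost everywhere,
forcing $w_+=0$. Hence $\lambda$ has a finite limit.

Finally, the ratio $r=\tau/t$ takes values in $[1/3,3]$, and its derivative
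\[
 \dot r(t)=\frac{\Omega(t)\tau(t)^2}t
 -\frac1{t^2}\int_T^t\Omega(s)\tau(s)^2\dd s
\]
is integrable on $[T,\infty)$, by \eqref{eq:Omega} and Fubini's theorem. Thus
$r^2$ and $r^{-2}$ have bounded variation. By Abel's test,
$\int^\infty\Omega\tau^2\dd t$ converges if and only if
$\int^\infty t^2\Omega\dd t$ does. \qed

\begin{remark}[The threshold $\gamma=3$]
For $\Omega(t)=\jb t^{-\gamma}$, \eqref{eq:delay} gives
$\tau(t)-t\sim t^{3-\gamma}/(3-\gamma)$ if $2<\gamma<3$, and
$\tau(t)-t\sim\log t$ if $\gamma=3$. This is the origin of the counterexample
in Remark~\ref{rem:compare}. The same effect occurs in step (4) of
Section~\ref{sec:known}: the transformed solution of \cite{CDS} is
asymptotically free in its own time variable, but the difference between that
variable and $t$ need not converge.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes
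de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{Ca11} R.~Carles, \emph{Nonlinear Schr\"odinger equation with time
dependent potential}, Commun. Math. Sci. \textbf{9} (2011), 937--964;
arXiv:0910.4893.

\bibitem{CDS} R.~Carles and J.~Drumond Silva, \emph{Large time behavior in
nonlinear Schr\"odinger equation with time dependent potential}, Commun. Math.
Sci. \textbf{13} (2015), 443--460; arXiv:1305.4089.

\bibitem{CW92} T.~Cazenave and F.~B. Weissler, \emph{Rapidly decaying solutions
of the nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{147}
(1992), 75--100.

\bibitem{Fu79} D.~Fujiwara, \emph{A construction of the fundamental solution
for the Schr\"odinger equation}, J. Analyse Math. \textbf{35} (1979), 41--96.

\bibitem{Fu80} D.~Fujiwara, \emph{Remarks on convergence of the Feynman path
integrals}, Duke Math. J. \textbf{47} (1980), 559--600.

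\bibitem{Ha13} L.~Hari, \emph{Coherent states for systems of
$L^2$-supercritical nonlinear Schr\"odinger equations}, Comm. Partial
Differential Equations \textbf{38} (2013), 529--573.

\bibitem{Ka87} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst.
H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{KM} M.~Kawamoto and R.~Muramatsu, \emph{Asymptotic behavior of
solutions to nonlinear Schr\"odinger equations with time-dependent harmonic
potentials}, arXiv:1910.11548.

\bibitem{KS} M.~Kawamoto and T.~Sato, \emph{Asymptotic behavior of solutions to
a dissipative nonlinear Schr\"odinger equation with time dependent harmonic
potentials}, arXiv:2205.14605.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. \textbf{120} (1998), 955--980.

\bibitem{Oz06} T.~Ozawa, \emph{Remarks on proofs of conservation laws for
nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations
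\textbf{25} (2006), 403--408.

\bibitem{Tao} T.~Tao, \emph{A pseudoconformal compactification of the nonlinear
Schr\"odinger equation and applications}, New York J. Math. \textbf{15} (2009),
265--282.

\bibitem{TY84} Y.~Tsutsumi and K.~Yajima, \emph{The asymptotic behavior of
nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{11}
(1984), 186--188.

\end{thebibliography}

\end{document}
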